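\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand\op{\operatorname}
\newcommand\Asc{\operatorname{Asc}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\ad{\operatorname{ad}}
\newcommand\rk{\operatorname{rk}}
\newcommand\mf{\mathcal{F}}
\newcommand\mk{\mathcal{K}}
\newcommand\mv{\mathcal{V}}
\newcommand\mc{\mathcal{C}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frz{\mathfrak{z}}
\newcommand\A{\mathscr{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Vertices without induction]{All vertices in the multiplicative eigenvalue problem, without induction}
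\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(s,K)$ be the polytope of $s$-tuples of conjugacy classes whose product contains the identity, for a simple, simply-connected compact group $K$. We give an exact, non-inductive description of its vertices. Each one solves a linear system read off from a single deformed Gromov--Witten invariant equal to one, and a combinatorial condition decides which systems give vertices. We also show that minimal regular faces are simplices, and we list explicitly, for all $K$ and $s$, the vertices whose coordinates are vertices of the alcove. This sharpens and completes the inductive description of Belkale and Kiers.
\end{abstract}
\maketitle

\section{Introduction}

Given the spectra of two unitary matrices, what can the spectrum of their product be? More generally, let $K$ be a maximal compact subgroup of a simple, simply-connected complex group $G$ of rank $r$. The $s$-tuples of conjugacy classes of $K$ whose product contains the identity form a convex polytope $P(s,K)$ \cite{MW}. Teleman and Woodward \cite{TW} found inequalities for it, and Belkale and Kumar \cite{BKu} determined its facets (see also \cite{Res13}).

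The vertices were studied by Belkale \cite{Bel22} in type A and by Belkale and Kiers \cite{BKi} in general, following the additive case \cite{Bel19,BKi20}. On each regular facet, \cite{BKi} constructs some vertices (``type I'') from Gromov--Witten invariants. The other vertices of the facet lie among the images, under an induction map, of the extremal rays for a Levi subgroup. Two questions remain. The recursion also produces zero and non-extremal vectors, and no criterion separates these from the vertices. In addition, the vertices lying on no regular facet are left to computation.

We answer both questions.
\begin{enumerate}
\item Theorem \ref{main} produces all the vertices of $P(s,K)$, and only vertices. It involves no recursion and no testing of inequalities.
\item Theorem \ref{simplex} shows that every minimal regular face is a simplex.
\item Theorem \ref{alcove} lists the tuples of alcove vertices in $P(s,K)$. These include all vertices on no regular facet. Outside type A, almost all vertices are of this kind when $s$ is large (Corollary \ref{count}).
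\end{enumerate}

\subsection{A note on our methods}
We use the stacks of parabolic reductions and the Levification process of \cite{BKu,BKi}, which build on Ressayre's work \cite{Res10}, but we need no compactification. The main point is to compare a regular face with the walls of the alcove (Section \ref{boundary}). The rest is a nearest-point argument, suggested by Kirwan's theory of instability \cite{Kir}. We were also guided by the description of faces by Schur sequences, due to Derksen and Weyman \cite{DW} in the additive type A case.

\subsection{Regular faces of $P(s,K)$}
Fix a Borel subgroup $B$ and a maximal torus in it. Let $R\supset R^+\supset\Delta=\{\alpha_1,\dots,\alpha_r\}$ be the roots, positive roots and simple roots. Let $\theta$ be the highest root, $W$ the Weyl group, and $\omega_i$, $x_i$ the fundamental weights and coweights. Write $\frh$ for the real span of the coroot lattice $Q^\vee$. We identify $\frh$ with its dual by the invariant form with $(\theta,\theta)=2$. The alcove $\A=\{\mu\in\frh:\alpha_i(\mu)\ge0,\ \theta(\mu)\le1\}$ parametrizes conjugacy classes, $\mu$ giving the class $C(\mu)$ of $\exp(2\pi i\mu)$. For $s\ge3$,
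$$P(s,K)=\{\mu\in\A^s: 1\in C(\mu_1)\cdots C(\mu_s)\}$$
is a rational polytope with nonempty interior. A face is \emph{regular} if it meets the interior of $\A^s$.

A \emph{type} $\xi=(P,\vec u,d)$ consists of a parabolic $P\supseteq B$ with Levi subgroup $L$, minimal coset representatives $u_1,\dots,u_s\in W^P$, and a degree $d\in H_2(G/P)=Q^\vee/Q_L^\vee$. Let $R_L$ and $\Delta_P$ be the roots and simple roots of $L$, and put $k(\xi)=|\Delta\setminus\Delta_P|$. We call $\xi$ a \emph{datum} if the deformed Gromov--Witten invariant of \cite{BKu} satisfies
$$\langle\sigma^P_{u_1},\dots,\sigma^P_{u_s}\rangle_d^{\circledast_0}=1,$$
where $\sigma_u^P$ is the class of $\overline{BuP/P}$. We allow the \emph{trivial} datum $P=G$. Let $\mf(\xi)$ be the set of $\mu\in P(s,K)$ with
\begin{equation}\label{face}
\sum_{j=1}^s\omega_i(u_j^{-1}\mu_j)=\omega_i(d)\qquad\text{for all }\alpha_i\notin\Delta_P.
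\end{equation}
By \cite[Theorem 1.3]{BKu}, the $\mf(\xi)$ with $k(\xi)=1$ are exactly the regular facets. A datum $(P',\vec u\,',d')$ \emph{refines} $\xi$ if $P'\subseteq P$ and $(\vec u\,',d')$ projects to $(\vec u,d)$ under $G/P'\to G/P$.

\subsection{Ascents and vertices}
A \emph{node} is a pair $n=(j,i)$ with $1\le j\le s$ and $0\le i\le r$; we say it lies over $j$. It labels the wall $\alpha_n=0$ of $\A^s$, where $\alpha_n(\mu)=\alpha_i(\mu_j)$ for $i>0$ and $\alpha_n(\mu)=1-\theta(\mu_j)$ for $i=0$. The linear part $\dot\alpha_n$ is $\alpha_i$ or $-\theta$ respectively.

\begin{definition}
A node $n$ over $j$ is \emph{neutral} for $\xi$ if $u_j^{-1}\dot\alpha_n\in R_L$. Otherwise it is an \emph{ascent} or a \emph{descent}, according as this root is positive or negative. Let $\Asc(\xi)$ be the set of ascents.
\end{definition}

\begin{definition}
A \emph{marked datum} $(\xi,S)$ is a datum $\xi$ together with a set $S\supseteq\Asc(\xi)$ of $s+k(\xi)$ nodes, at least one over each $j$. An \emph{obstruction} is a datum $\eta\ne\xi$ that refines $\xi$ and has $\Asc(\eta)=S$. We call $(\xi,S)$ \emph{terminal} if either
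\begin{enumerate}
\item[(A)] $S\neq\Asc(\xi)$ and there is no obstruction, or
\item[(B)] $S=\Asc(\xi)$ and there is exactly one obstruction.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
For a marked datum $(\xi,S)$, consider the linear system on $\frh^s$ formed by \eqref{face} and the equations $\alpha_n(\mu)=0$ for $n\notin S$.
\begin{enumerate}
\item If $(\xi,S)$ is terminal, the system has a unique solution, and this solution is a vertex of $P(s,K)$.
\item If $(\xi,S)$ is not terminal, the system has no solution in $P(s,K)$.
\item Every vertex of $P(s,K)$ arises from a terminal marked datum.
\end{enumerate}
\end{theorem}

The only input is the list of data, and only those with at most $s+k(\xi)$ ascents matter. Several terminal marked data can give the same vertex, and we do not single out one of them.

\begin{theorem}\label{simplex}
\begin{enumerate}
\item A nontrivial datum $\xi$ has at least $s+k(\xi)-1$ ascents.
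\item Every minimal regular face is a simplex $\mf(\xi)$, where $\xi$ has exactly $s+k(\xi)-1$ ascents. Its facets are cut out by the walls of the remaining nodes.
\item The data with exactly $s$ ascents are in bijection with the vertices of $\A^s$ outside $P(s,K)$. The vertex attached to $\xi$ has $\alpha_n\neq0$ exactly for $n\in\Asc(\xi)$.
\end{enumerate}
\end{theorem}

For the additive problem with $P=B$, the analogue of (2) is in work of Francone and Ressayre \cite[\S\S2.2, 2.4]{FR}.

\subsection{Vertices of the alcove}
A vertex $v$ of $\A^s$ is a vertex of $P(s,K)$ as soon as it lies in $P(s,K)$. If all the classes $C_j=C(v_j)$ are central, as they always are in type A, this just means that their product is $1$. We now treat the other cases.

For $\op{Spin}(n)$ and $\op{Sp}(n)$, an element of $C_j$ acts on $\mathbb R^n$, respectively $\mathbb H^n$, with eigenvalues $\pm1$. Let $m_j$ be the real, respectively quaternionic, multiplicity of $-1$. Put
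$$h=\min_{I\subseteq\{1,\dots,s\},\ |I|\text{ odd}}\Bigl(\sum_{j\in I}(n-m_j)+\sum_{j\notin I}m_j\Bigr)-n .$$

For the exceptional groups, Table \ref{classes} names the noncentral alcove vertices, up to the center, by their order in the adjoint group. The classes $2$ in $E_6$ and $2a$ in $E_7$ are taken to be $C(\theta^\vee/2)$, and $3$ in $E_7$ is taken of order three. The other classes in the table are stable under the center. After collecting central factors, the question is whether $z\in C_1\cdots C_t$, with $z$ central and the $C_j$ from the table. Exponents in a tuple denote repetition.

\begin{table}[ht]
\begin{tabular}{l|l}
$G_2$ & $2\ (A_1^2;8)$,\quad $3\ (A_2;6)$\\
$F_4$ & $2a\ (B_4;16)$,\quad $2b\ (A_1C_3;28)$,\quad $3\ (A_2^2;36)$,\quad $4\ (A_1A_3;34)$\\
$E_6$ & $2\ (A_1A_5;40)$,\quad $3\ (A_2^3;54)$\\
$E_7$ & $2a\ (A_1D_6;64)$,\quad $2b\ (A_7;70)$,\quad $3\ (A_2A_5;90)$,\quad $4\ (A_1A_3^2;100)$\\
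$E_8$ & $2a\ (A_1E_7;112)$,\quad $2b\ (D_8;128)$,\quad $3a\ (A_2E_6;162)$,\quad $3b\ (A_8;168)$,\\
& $4a\ (A_1A_7;182)$,\quad $4b\ (A_3D_5;188)$,\quad $5\ (A_4^2;200)$,\quad $6\ (A_1A_2A_5;202)$
\end{tabular}
\smallskip
\caption{Each class, with the type of its centralizer and its own dimension.}\label{classes}
\end{table}

\begin{theorem}\label{alcove}
Let $v$ be a vertex of $\A^s$ with $t\ge1$ noncentral coordinates.
\begin{enumerate}
\item For $\op{Spin}(n)$, $n\ge7$, we have $v\in P(s,K)$ if and only if $h\ge0$.
\item For $\op{Sp}(n)$, $n\ge2$, we have $v\in P(s,K)$ if and only if either $h\ge0$ is even, or $h\ge3$ is odd and $t\ge5$.
\item Let $K$ be exceptional. If $t\le2$, then $v\in P(s,K)$ if and only if $t=2$ and $C_2=zC_1^{-1}$. If $t\ge3$, then $v\in P(s,K)$ except for the following unordered tuples.
\begin{itemize}
\item[$G_2$:] $(2,3,3)$.
\item[$F_4$:] $(2a,2a,C)$ for $C=2b,3,4$; $(2a,2b,3)$; $(2a,3,4)$; $(2a^3,2b)$; $(2a^3,3)$; $(2a^2,2b,3)$.
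\item[$E_6$:] $(2,2,2)$ with $z\ne1$.
\item[$E_7$:] $(2a,2a,3)$ with $z\ne1$; $(2a,2a,2b)$; $(2a,2b,3)$.
\item[$E_8$:] $(2a,2a,C)$ for $C=3b,4a,5,6$; $(2a,2b,C)$ for $C=3a,3b,5$; $(2a,3a,C)$ for $C=3b,4a,5$; $(2a,3b,C)$ for $C=4a,4b,5$; $(2b,3a,3b)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Some of the $E_8$ triples concern homomorphisms from polyhedral groups to $E_8$, which have been studied separately; see \cite{FrRu} and its references. Our proof does not use that work.

\begin{corollary}\label{count}
Let $Z$ be the center of $K$. There is a constant $c$ such that, as $s\to\infty$, the polytope $P(s,K)$ has $(r+1)^s+O(s^c|Z|^s)$ vertices. Only $O(s^c|Z|^s)$ of them lie on regular facets. Outside type A one has $|Z|<r+1$.
\end{corollary}

\section{Some preliminaries}

\subsection{Line bundles}\label{lines}
Let $X=\op{Parbun}_G$ be the smooth irreducible stack of $G$-bundles on $\mathbb P^1$ with $B$-reductions at $s$ distinct points $p_j$. By \cite{LS}, $\Pic(X)$ is the lattice of tuples $(\lambda_1,\dots,\lambda_s,\ell)$ in $V=\frh^s\times\mathbb R$, where the $\lambda_j$ are weights and the level $\ell$ is an integer. We identify $\frh^s$ with the hyperplane $\ell=1$, so affine functions on $\frh^s$ become linear forms on $V$. Let $\mc\subset V$ be the cone over $P(s,K)$.

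Let $S$ be a set of nodes with at least one over each $j$. It determines a stack $X_S$ of parahoric torsors and a bundle $q:X\to X_S$ with fibre $\prod_jM_j/B_j$ (see \cite{Hei}). Here $M_j$ is the reductive quotient of the parahoric subgroup at $p_j$, and its simple roots are the nodes over $j$ outside $S$. The degree of a line bundle $\nu$ on the Schubert curve of such a node $n$ is a positive multiple of $\alpha_n(\nu)$.

Hence classes pulled back from $X_S$ have $\alpha_n=0$ for $n\notin S$, and effective classes have $\alpha_n\ge0$ for all $n$. By \cite[Theorem 5.2]{BKu}, a rational point of $V$ therefore lies in $\mc$ if and only if some positive multiple has a nonzero section.

\subsection{Reductions}\label{reductions}
For a type $\xi$, let $\frz\subseteq\frh$ be the span of the $x_i$ with $\alpha_i\notin\Delta_P$. For $x\in\frz$ put
$$f_{\xi,x}(\lambda_1,\dots,\lambda_s,\ell)=\sum_j(u_jx,\lambda_j)-\ell\,(x,d).$$
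The common kernel $V(\xi)$ of these forms has codimension $k(\xi)$. For a datum, $\mf(\xi)=P(s,K)\cap V(\xi)$.

Let $\Omega$ be the stack of points of $X$ with a $P$-reduction of degree $d$, in relative position $u_j$ at $p_j$. We call this a reduction of type $\xi$. Let $Y$ be the stack of $L$-bundles of degree $d$ with Borel reductions at the $p_j$. There are maps
$$\pi:\Omega\to X,\qquad \op{gr}:\Omega\to Y,\qquad i:Y\to\Omega,\qquad \op{gr}\circ\, i=\op{id}.$$
For a datum we use the following facts; see \cite[\S\S3, 5]{BKu} and \cite[\S\S12--14]{BKi}.
\begin{enumerate}
\item[(a)] The map $\pi$ is birational, and identifies its \'etale locus with an open substack $U_\xi\subseteq X$. For general $y\in Y$, this locus contains $i(y)$. We call $\pi i(y)$ a \emph{general split point}.
\item[(b)] At a split point, the center of $L$ acts on the fibre of $\nu\in\Pic(X)$ with weight $x\mapsto f_{\xi,x}(\nu)$, up to an overall sign.
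\item[(c)] By Levification, $\mathcal L\cong\op{gr}^*i^*\mathcal L$ for every line bundle $\mathcal L$ on $\Omega$.
\item[(d)] A Hecke modification identifies $Y$ with the corresponding stack in degree $0$. There the general bundle is trivial, and three general Borel subgroups of $L$ meet in the center. So a general $y\in Y$ has $\op{Aut}(y)^0=Z(L)^0$.
\end{enumerate}

\subsection{The adjoint parabolic bundle}\label{adjoint}
Let $E\in X$ and $\mu\in\A^s$. Near $p_j$, choose a coordinate $w$ and a trivialization in which the flag is $B$. Give $w^m\frg_\beta$ the weight $m+\beta(\mu_j)$, and give $w^m$ times the Cartan subalgebra the weight $m$. The Iwahori subgroup preserves the resulting filtration, so we obtain a parabolic vector bundle $\ad_\mu E$ of degree zero. Degrees of parabolic bundles are parabolic degrees. Their cohomology is that of the sheaf of sections of weight $\ge0$.

If $\mu\in P(s,K)$, a flat $K$-bundle with these local monodromies extends to a point $E$ for which $\ad_\mu E$ is unitary, hence semistable \cite{MS}. Semistability is open, so \emph{$\ad_\mu E$ is semistable for general $E$}.

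Semistable parabolic bundles of degree zero form an abelian category of finite length, in which the trivial line bundle is simple. For an object $\mv$ of this category,
\begin{equation}\label{h0}
h^0(\mv)\le\text{the multiplicity of integral weights of $\mv$ at $p_j$, for each $j$.}
\end{equation}
If $\mv$ has no integral weights, Riemann--Roch gives
\begin{equation}\label{dual}
\chi(\mv)+\chi(\mv^*)=(2-s)\rk\mv .
\end{equation}

Given a reduction of type $\xi$, we may choose the trivializations so that it is the constant $u_jP$ near $p_j$. A $P$-subquotient of $\frg$ then gives a parabolic subquotient of $\ad_\mu E$, which we denote by the same symbol. If its weights form a set $R'$ of roots, then
\begin{equation}\label{RR}
\deg=f_{\xi,x}(\mu)\ \text{ with }x=\sum_{\beta\in R'}\beta,\qquad
\chi=\sum_{\beta\in R'}\Bigl(1-\beta(d)+\sum_j\lfloor (u_j\beta)(\mu_j)\rfloor\Bigr).
\end{equation}
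Apply this to the nilradicals of the maximal parabolics containing $P$. For a datum we get $f_{\xi,x_i}\le0$ on $\mc$ for all $\alpha_i\notin\Delta_P$. So $\mf(\xi)$ is a face.

For $\mu$ in the interior of $\A^s$, the sheaf underlying $\frg/\frp$ is the image $\mk$ of the Iwahori Lie algebra. The map $\pi$ is \'etale exactly where $H^0(\mk)=H^1(\mk)=0$, and a datum has $\chi(\mk)=0$. Filter $\frg/\frp$ with graded pieces the $\frz$-weight spaces $\frg_{-\gamma}$. By \eqref{RR}, the numerical condition in the definition of $\circledast_0$ reads
\begin{equation}\label{movable}
\sum_\gamma\gamma(x_i)\,\chi(\frg_{-\gamma})=0\qquad(\alpha_i\notin\Delta_P).
\end{equation}
Thus $\xi$ is a datum if and only if $\chi(\mk)=0$, \eqref{movable} holds, and a general $E$ has exactly one reduction of type $\xi$.

\section{Regular faces}

The following is the multiplicative analogue of a theorem of Ressayre \cite{Res11}. Its first step adapts the argument of \cite{Res10} and \cite[\S8]{BKu}.

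\begin{proposition}\label{faces}
The map $\xi\mapsto\mf(\xi)$ is a bijection from data to regular faces. The face $\mf(\xi)$ spans $V(\xi)$, and $\mf(\eta)\subseteq\mf(\xi)$ if and only if $\eta$ refines $\xi$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\mf(\xi)$ spans $V(\xi)$ and is regular.} Let $\mathcal L\in\Pic(X)\cap V(\xi)$. By (b) and (d) of Section \ref{reductions}, a power of $i^*\pi^*\mathcal L$ is trivial on a dense open substack of $Y$. By (c) and (a), the same power of $\mathcal L$ is trivial near a general split point. It is therefore a combination of prime divisors that miss this point. Each such divisor has a section that is nonzero at the split point, so its class lies in $V(\xi)$ by (b). It also lies in $\mc$, which proves the spanning statement.

A nonzero $f_{\xi,x}$ involves every $\mu_j$, so $V(\xi)$ lies in no wall. Hence $\mf(\xi)$ is regular.

\emph{Step 2: if $\mf(\xi_1)\cap\mf(\xi_2)$ contains an interior point $\mu$ of $\A^s$, then $\xi_1,\xi_2$ have a common refinement with parabolic $P_1\cap P_2$.} Take $E$ very general, with its reductions of types $\xi_1$ and $\xi_2$. By \eqref{RR}, the subbundles $\frn_a\subset\frp_a$ of $\ad_\mu E$, $a=1,2$, have degree zero. They are therefore semistable, as are the quotients $\frg/\frp_a$.

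A Jordan--H\"older factor $\mv$ of $\frg/\frp_a$ has no integral weights, so $\chi(\mv)\le0$ by \eqref{h0}. These numbers add up to $\chi(\mk)=0$. Hence $\chi(\mv)=0$, and $\chi(\mv^*)<0$ by \eqref{dual}. It follows that $\frg/\frp_1$ has no factor in common with $\frn_2=(\frg/\frp_2)^*$. So $\frn_2\subseteq\frp_1$, and likewise $\frn_1\subseteq\frp_2$.

For any two parabolic subalgebras, $(\frp_1\cap\frp_2)+\frn_1$ is parabolic. Thus $\frp=\frp_1\cap\frp_2$ is parabolic over the generic point of $\mathbb P^1$. It defines a reduction to $P_1\cap P_2$, whose type $\xi$ projects to $\xi_1$ and $\xi_2$. This is the only reduction of type $\xi$, since its two projections are unique.

Since $\frz=\frz_1+\frz_2$, we have $\mu\in V(\xi)$. So all the $\frg_{-\gamma}$ have degree zero, and they are subquotients of $\frg/\frp\subseteq\frg/\frp_1\oplus\frg/\frp_2$ in our abelian category. Hence each has $\chi=0$, and $\xi$ is a datum by \eqref{movable}. Clearly $\mf(\xi)=\mf(\xi_1)\cap\mf(\xi_2)$.

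\emph{Step 3.} A regular face is an intersection of regular facets, so by Step 2 it has the form $\mf(\xi)$. Refinement clearly gives inclusion. Conversely, let $\mf(\eta)\subseteq\mf(\xi)$. The common refinement from Step 2 has face $\mf(\eta)$. By Step 1 it has the same parabolic as $\eta$, so it equals $\eta$. This also proves injectivity.
\end{proof}

Call a refinement $\eta$ of $\xi$ \emph{simple} if $k(\eta)=k(\xi)+1$. We then write $f_\eta=f_{\eta,x_i}$, where $\alpha_i$ is the simple root removed from $\Delta_P$. The regular facets of $\mf(\xi)$ are the $\mf(\eta)$ with $\eta$ a simple refinement. Ascents of $\xi$ remain ascents in any refinement, and the same holds for descents.

\section{The boundary of a regular face}\label{boundary}

\subsection{Walls}

\begin{lemma}\label{wall}
If a point $\mu\in\mf(\xi)$ lies on a wall of $\A^s$, then it lies on the wall of a node that is not an ascent.
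\end{lemma}

\begin{proof}
The affine roots vanishing at $\mu_j$ form a finite root system, whose simple roots are the nodes over $j$ vanishing at $\mu$. Let $b_j$ be its number of positive roots, and suppose that all these nodes are ascents. Then the integral weights of $\frg/\frp$ at $p_j$ come exactly from the negative roots of this system, so they have multiplicity $b_j$.

As we move from the interior of $\A^s$ to $\mu$, the corresponding terms $\lfloor (u_j\beta)(\mu_j)\rfloor$ in \eqref{RR} increase by one, and the others do not change. Hence $\chi(\frg/\frp)=\sum_jb_j$ at $\mu$. For general $E$ this bundle is semistable of degree zero, so \eqref{h0} gives $\sum_jb_j\le\min_jb_j$. This forces every $b_j$ to vanish, and $\mu$ lies on no wall.
\end{proof}

Applying the lemma to a relative interior point of a non-regular facet of $\mf(\xi)$, we get the following.

\begin{corollary}\label{ineq}
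The cone over $\mf(\xi)$ is defined in $V(\xi)$ by the inequalities $\alpha_n\ge0$ for $n\notin\Asc(\xi)$, and $f_\eta\le0$ for the simple refinements $\eta$ of $\xi$.
\end{corollary}

\subsection{Independence and boundary divisors}
Let $\xi$ be nontrivial. A positive combination of the $\dot\alpha_n$ over a fixed $j$ is zero. Pairing with $u_jx$, for $x\in\frz$ a positive combination of the $x_i$, shows that there is both an ascent and a descent over each $j$.

\begin{proposition}\label{indep}
Let $\xi$ be a nontrivial datum.
\begin{enumerate}
\item The forms $f_{\xi,x_i}$ for $\alpha_i\notin\Delta_P$ and $\alpha_n$ for $n\notin\Asc(\xi)$ are linearly independent.
\item For each descent $m$ there is a class $D_m\in\mc$ with $\alpha_m(D_m)>0$ and $\alpha_n(D_m)=0$ for all other $n\notin\Asc(\xi)$. It lies in $V(\eta)$ for every refinement $\eta$ of $\xi$, including $\xi$ itself.
\end{enumerate}
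\end{proposition}

The $D_m$ are the type I divisors of \cite{BKi}. The proof below obtains the properties we need directly.

\begin{proof}
Put $S=\Asc(\xi)$ and $U=U_\xi$, and consider $q:X\to X_S$. Let $E\in U$ have reduction $\sigma$, and let $F=\prod M_j/B_j$ be the fibre of $q$ through $E$. All bundles in $F$ agree away from the $p_j$, so $\sigma$ induces a reduction of each of them.

The stabilizer of $\sigma$ in the parahoric subgroup at $p_j$ maps onto a parabolic subgroup $P_j\subseteq M_j$. Its roots are those with linear part in $u_j(R^+\cup R_L)$. No simple root of $M_j$ is an ascent, so $P_j$ contains the Borel subgroup opposite to $B_j$. The simple roots of its Levi subgroup are the neutral nodes over $j$.

By the Bruhat decomposition, the locus in $F$ where $\sigma$ has type $\xi$ is $O=\prod P_jB_j/B_j$. This orbit is open, and its complement is the union of the opposite Schubert divisors indexed by the descents.

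All negative roots of $M_j$ are roots of $P_j$. So along $O$, the sheaf $\mk$ is also the image of the parahoric Lie algebra in $\frg/\frp$. It therefore does not vary along $O$, and $O\subseteq U$. Any point of $U\cap F$ gives another such open orbit, which meets $O$. Since $\pi$ is injective on its \'etale locus, the two reductions agree. Hence \emph{$U\cap F=O$, and the reduction is constant along $O$}.

(1) Choose an unmarked point $p_0\in\mathbb P^1$. The universal bundle at $p_0$ is a $G$-bundle on $X_S$. By the previous paragraph, its $P$-reduction over $U$ descends to $q(U)$. Every character of $P$ thus gives a line bundle on $q(U)$, which extends to the smooth stack $X_S$. Its pullback to $X$ has $\alpha_n=0$ for $n\notin S$, and the center of $L$ acts on it at a general split point through the given character.

By (b), evaluating a relation $f_{\xi,x}+\sum_{n\notin S}c_n\alpha_n=0$ on these classes gives $x=0$. The $\alpha_n$ with $n\notin S$ are independent because $S$ has a node over each $j$.

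(2) The Schubert divisors indexed by $m$ in the fibres over $q(U)$ sweep out a divisor. Let $D_m\subseteq X\setminus U$ be its closure. It has degree one on the Schubert curve of $m$, and degree zero on the Schubert curves of the other nodes outside $S$.

If $\eta$ refines $\xi$, the sheaf $\mk$ for $\xi$ is a quotient of the one for $\eta$, and both have $\chi=0$. Hence $U_\eta\subseteq U$. So $D_m$ misses a general split point for $\eta$, and $D_m\in V(\eta)$ by (b).
\end{proof}

\subsection{Proof of Theorem \ref{simplex}(1) and (2)}
There are $(r+1)s$ nodes and $\dim V=rs+1$. By Proposition \ref{indep}(1), at most $rs+1-k(\xi)$ nodes are not ascents. This is (1).

A minimal regular face is $\mf(\xi)$ for a datum $\xi$ with no proper refinement. It is nontrivial because $P(s,K)\ne\A^s$. The face has dimension $rs-k(\xi)$, and by Corollary \ref{ineq} it has at most $rs+1-k(\xi)$ facets. So it is a simplex, and equality holds throughout. This is (2). \qed

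\section{Proof of Theorem \ref{main}}

Fix a datum $\xi$. Write $\mf=\mf(\xi)$, and let $A\subseteq\frh^s$ be its affine span. For $\mu\in A$, let $p(\mu)$ be the point of $\mf$ nearest to $\mu$. The map $p$ does not increase distances. The gradient of $f_{\xi,x}$ on $\frh^s$ is $(u_jx)_j$.

If $\xi$ is nontrivial, let $D\in\mf$ be $\sum_mD_m$ rescaled to level one. At $D$ the descent coordinates are positive, the neutral coordinates vanish, and $f_\eta=0$ for every simple refinement $\eta$. For $\nu\in V(\xi)$ and small $\tau>0$, let $\nu_\tau\in A$ be $D+\tau\nu$ rescaled to level one.

\subsection{Finding an obstruction}

\begin{lemma}\label{exists}
Let $S\supseteq\Asc(\xi)$. Suppose $\nu\in V(\xi)$ has $\alpha_n(\nu)=0$ for $n\notin S$ and $\alpha_n(\nu)\ge0$ for $n\in S\setminus\Asc(\xi)$. If $\nu\notin\mc$, then some simple refinement $\eta$ of $\xi$ has $\Asc(\eta)\subseteq S$ and $f_\eta(\nu)>0$.
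\end{lemma}

\begin{proof}
If $\xi$ is trivial, let $\mathcal U$ be the interior of $\A^s$. Otherwise choose an open ball around $D$ in $A$ on which the descent coordinates are positive. Let $\mathcal U$ be the part of this ball where the neutral coordinates are positive too. In both cases $\mathcal U$ is convex and contains points of $\mf$ interior to $\A^s$. Put
$$\mathcal U_0=\{\mu\in\mathcal U: p(\mu)\text{ is interior to }\A^s\}.$$
This set is open and nonempty.

For $\mu\in\mathcal U_0$, the point $p(\mu)$ lies in the relative interior of a regular face $\mf(\zeta)\subseteq\mf$, say $\zeta=(P',\vec u\,',d')$. The facets of $\mf$ containing it are of the form $\mf(\eta_i)$, where $\eta_i$ is obtained by projecting $\zeta$ and removes the root $\alpha_i$ from $\Delta_P$. Describing the normal cone by these facets gives
\begin{equation}\label{normal}
p(\mu)\in\mf(\zeta),\qquad \mu-p(\mu)=(u'_jx)_j,\qquad x\in\frz+\sum_it_ix_i,\quad t_i\ge0 .
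\end{equation}
There are finitely many $\zeta$, and each of these conditions is closed. So \eqref{normal} holds, for some $\zeta$, at every point of the closure of $\mathcal U_0$.

We claim that $\mathcal U_0$ is closed in $\mathcal U$. Let $\mu\in\mathcal U$ satisfy \eqref{normal}, and suppose that $p(\mu)$ lies on a wall. By Lemma \ref{wall}, it lies on the wall of some $n\notin\Asc(\zeta)$, say over $j$. The node $n$ is not a descent of $\xi$, since $p(\mu)$ stays in the ball. So it is neutral for $\xi$. The root $\beta=u_j'^{-1}\dot\alpha_n$ then vanishes on $\frz$ and has $\beta(x_i)\le0$ for all $i$. Thus $\alpha_n(\mu)=\beta(x)\le0$, a contradiction. Hence $\mathcal U_0=\mathcal U$, and \eqref{normal} holds on the closure of $\mathcal U$.

Now let $\mu$ be $\nu$ rescaled to level one if $\xi$ is trivial, and $\mu=\nu_\tau$ otherwise. It lies in the closure of $\mathcal U$, and each $f_\eta$ has the same sign at $\mu$ as at $\nu$. By Corollary \ref{ineq}, $\mu\notin\mf$. From \eqref{normal},
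$$0<|\mu-p(\mu)|^2=\sum_it_if_{\eta_i}(\mu).$$
So some $i$ has $t_i>0$ and $f_{\eta_i}(\nu)>0$.

It remains to check that no $n\notin S$ is an ascent of $\eta_i$. This is clear for a descent of $\xi$. If $n$ is neutral for $\xi$, then $\alpha_n(\mu)=0$, so $\beta(x)=-\alpha_n(p(\mu))\le0$, with $\beta$ as above. A root cannot take values of opposite signs on two fundamental coweights. Since $t_i>0$, we get $\beta(x_i)\le0$, as required.
\end{proof}

\subsection{Uniqueness of the obstruction}
Let $(\xi,S)$ be a marked datum, and put
$$\Lambda=\{\nu\in V(\xi):\alpha_n(\nu)=0\text{ for all }n\notin S\}.$$
This is a line, by Proposition \ref{indep}(1); for trivial $\xi$ it is the line through a vertex of $\A^s$. The forms defining it have constant sign on $\mc$, so $\Lambda\cap\mc$ is either zero or an extremal ray.

By Theorem \ref{simplex}(1), a proper refinement $\eta$ with $\Asc(\eta)\subseteq S$ is simple and has $\Asc(\eta)=S$. In other words, it is an obstruction. By Proposition \ref{indep}(1) for $\eta$, the form $f_\eta$ is nonzero on $\Lambda$, and the $\alpha_n$ with $n\notin S$ are a coordinate system on $V(\eta)$.

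\begin{lemma}\label{unique}
Let $\eta$ be an obstruction, and let $\nu\in\Lambda$ have $f_\eta(\nu)>0$. Then $\alpha_n(\nu)>0$ for all $n\in S\setminus\Asc(\xi)$. No other obstruction $\eta'$ has $f_{\eta'}(\nu)>0$.
\end{lemma}

\begin{proof}
Suppose first that $\xi$ is trivial, and let $v\in\Lambda$ be the vertex of $\A^s$. The gradient of $f_\eta$ is antidominant for the walls through $v$. It is therefore a nonpositive combination of their roots, and $f_\eta$ attains its maximum on $\A^s$ at $v$. Since $f_\eta$ vanishes at an interior point, $f_\eta(v)>0$. So $\nu$ is a positive multiple of $v$, and we put $\mu=v$. If $\xi$ is nontrivial, put $\mu=\nu_\tau$.

Let $y$ be the gradient of $f_\eta$ on $A$. Let $\mu'=\mu-\epsilon y$ be the orthogonal projection of $\mu$ to the hyperplane $f_\eta=0$ in $A$. Here $\epsilon>0$. For a node $n$ over $j$ that is neutral for $\xi$, the number $\dot\alpha_n(y_j)$ is positive, zero or negative according as $n$ is an ascent, neutral, or a descent for $\eta$.

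Consider $n\notin S$. If $n$ is neutral for $\xi$, then $\alpha_n(\mu')=-\epsilon\dot\alpha_n(y_j)$. If $n$ is a descent of $\xi$, then $\alpha_n(\mu')>0$ for small $\tau$, because $\mu'\to D$. So at $\mu'$ the neutral coordinates for $\eta$ vanish, and the descent coordinates for $\eta$ are nonnegative. These are all the coordinates on $V(\eta)$. Hence $\mu'$ is a nonnegative combination of the classes $D_m$ attached to $\eta$, and $\mu'\in\mf$.

Since $f_\eta\le0$ on $\mf$, it follows that $\mu'=p(\mu)$. The point $\mu$ therefore determines the hyperplane $f_\eta=0$ in $A$, and so determines $\eta$ by Proposition \ref{faces}.

Finally, a node $n\in S\setminus\Asc(\xi)$ is neutral for $\xi$ and an ascent of $\eta$. So $\alpha_n(\mu)>\alpha_n(\mu')\ge0$, and hence $\alpha_n(\nu)>0$.
\end{proof}

\subsection{Conclusion of the proof}
For parts (1) and (2) we must show that $\Lambda\cap\mc\ne0$ exactly when $(\xi,S)$ is terminal.

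Suppose that $S\ne\Asc(\xi)$. There is a generator $\nu$ of $\Lambda$ with $\alpha_n(\nu)>0$ for all $n\in S\setminus\Asc(\xi)$. This is clear for trivial $\xi$. Otherwise there is only one such node, and Proposition \ref{indep}(1) applies. Thus $-\nu\notin\mc$. If there is no obstruction, then $\nu\in\mc$ by Lemma \ref{exists}. If there is an obstruction $\eta$, Lemma \ref{unique} shows that $f_\eta(\nu)>0$, so $\nu\notin\mc$, and also that $\eta$ is unique. For trivial $\xi$, this proves Theorem \ref{simplex}(3).

Suppose that $S=\Asc(\xi)$. By the two lemmas, each of the two rays of $\Lambda$ either lies in $\mc$ or has $f_\eta>0$ for exactly one obstruction $\eta$, and not both. Each obstruction is positive on exactly one ray. So the number of obstructions is two minus the number of rays lying in $\mc$. As $\mc$ contains no line, this proves the claim.

For (3), let $\mu$ be a vertex, and choose $\mf(\xi)$ minimal among the regular faces containing it. If $\xi$ is trivial, then $\mu$ is a vertex of $\A^s$, and we take $S=\{n:\alpha_n(\mu)\ne0\}$. Otherwise, by Corollary \ref{ineq}, $\mu$ is cut out in the affine span of $\mf(\xi)$ by walls of nodes that are not ascents. By Proposition \ref{indep}(1), exactly $rs-k(\xi)$ such walls pass through $\mu$. Let $S$ consist of the other $s+k(\xi)$ nodes. In both cases $(\xi,S)$ is a marked datum and $\mu$ solves its system, so it is terminal by (2). \qed

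\section{Proof of Theorem \ref{alcove}}

\subsection{A dimension bound}
For a vertex $v$ of $\A^s$, put $\delta(v)=\dim K-\frac12\sum_j\dim C_j$.

\begin{proposition}\label{delta}
If $\delta(v)\le1$, then $v\in P(s,K)$.
\end{proposition}

\begin{proof}
Let $S=\{n:\alpha_n(v)\ne0\}$. The stack $X_S$ has dimension $-\delta(v)$, and its line bundles pull back to multiples of $v$. Suppose $v\notin P(s,K)$. Then $X_S$ contains no prime divisor, by Section \ref{lines}.

A dense open substack of $X_S$ is a gerbe over a variety, which must now be a point. So $X_S$ has an open point $B\Gamma$ with $\dim\Gamma=\delta(v)$, whose complement has codimension at least two. Thus $\Pic(X_S)$ embeds in the character group of $\Gamma$.

The canonical bundle of $X_S$ restricts to $(\det\op{Lie}\Gamma)^{\pm1}$. It is the determinant of cohomology of the parahoric adjoint bundle, up to sign. Its level is therefore $\pm2$ times the dual Coxeter number, and it has infinite order. So $\Gamma^0$ is not abelian, and $\dim\Gamma\ge2$.
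\end{proof}

\subsection{Classical groups}
\subsubsection*{Necessity}
Let $g_1\cdots g_s=1$, where $g_j^2=1$ in $O(n)$ or $\op{Sp}(n)$. Change the signs of the $g_j$ for $j$ in a set $I$ that attains the minimum defining $h$. The product is now $-1$, and the $(-1)$-eigenspaces $N_j$ have total dimension $n+h$.

Let $\phi$ be the sum map on the orthogonal direct sum $\bigoplus N_j$. Write $\phi^*\phi=M+M^*$, where $M$ is block upper triangular with diagonal $\frac12$. Expanding the product gives $g_1\cdots g_s=1-\phi M^{-1}\phi^*$, so $\phi M^{-1}\phi^*=2$. Hence $\phi$ is onto and $h=\dim\ker\phi\ge0$.

Multiplying by $\phi$ gives $\phi M^{-1}(M^*-M)=0$, so $\rk(M^*-M)\le h$. A nonzero skew-Hermitian matrix with zero diagonal has rank at least two. So $h\le1$ forces $\phi^*\phi=1$, and then $h=0$. Thus $h\ne1$.

For two involutions, the theory of principal angles shows that the multiplicity of $-1$ in $g_1g_2$ is congruent to $m_1+m_2$ modulo $2$. If $t\le4$, we may absorb the central factors and write the relation as $g_1g_2=g_4g_3$. Then $h\equiv\sum m_j$ is even.

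\subsubsection*{Sufficiency for even $h$}
After changing signs, assume that all $m_j\le n/2$ and that the desired product is $\epsilon=\pm1$. Then
$$h=\sum m_j-2\max m_j\quad(\epsilon=1),\qquad h=\sum m_j-n\quad(\epsilon=-1).$$
If $h\ge0$ is even, write $\sum m_j=cn+2b$ with $c\ge0$, $(-1)^c=\epsilon$ and $0\le b<n$. The partition formed by the $m_j$ is dominated by $(n^c,b,b)$. Indeed, only the sum of the first $c+1$ parts needs checking. For $c\ge1$ it is at most $(c+1)n/2\le cn$, and for $c=0$ the condition is $h\ge0$.

By the Gale--Ryser theorem \cite{Rys}, there is an $n\times s$ matrix of zeros and ones with column sums $m_j$ and row sums $c$ or $c+2$. Its columns give diagonal involutions with product $\epsilon$.

For $\op{Spin}(n)$ all the original $m_j$ are even, so $h$ is even. If $0<m_j<n$, the two lifts of an involution to $\op{Spin}(n)$ are conjugate. So we can arrange that the lifts have product $1$. This proves (1).

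\subsubsection*{Sufficiency for odd $h$}
Let $K=\op{Sp}(n)$, with $h\ge3$ odd and $t\ge5$. Keep the normalization above. The five Clifford generators of $\mathbb R^5$ act on $\mathbb H^2$ as involutions with $m_j=1$ and product $\pm1$. Both signs occur. This settles $n=2$, since the other noncentral factors can be cancelled in pairs.

For $n\ge3$, use such a block with product $\epsilon$ for the five largest $m_j$. On the remaining $\mathbb H^{n-2}$ we get multiplicities $m_j'$ whose invariant $h'$ is even. So it suffices to show $h'\ge-1$.

If all $m'_j\le(n-2)/2$, then $h'=h-3$, unless $\epsilon=1$ and the maximum $m$ of the $m_j$ occurs at least six times. In that case $h'\ge4m-5\ge-1$. Otherwise some unchanged $m_j$ is at least $(n-1)/2$. The five changed ones then have $\min(m_j',n-2-m_j')\ge(n-3)/2$, so $h'\ge5(n-3)/2-(n-2)\ge-1$. This proves (2).

\subsection{Exceptional groups: existence}
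The case $t\le2$ is clear. By Proposition \ref{delta}, we may assume $\sum\dim C_j\le2\dim K-4$, which leaves finitely many tuples. Outside $E_6$ every class equals its inverse. Moreover the class $C$ of a Chevalley involution ($2$ in $G_2$, otherwise $2b$) satisfies $C\cdot C=K$, since it inverts a maximal torus. This deals with tuples containing $C$ twice. In $G_2$ only $(3^3)$ and $(3^4)$ remain to be constructed, and these are obvious.

For the other groups we use products of copies of $SO(3)$. A word $a_1a_2\dots$ denotes the element whose $i$th factor rotates through $2\pi a_i/12$, where $0\le a_i\le6$. Three words have conjugates with product $1$ if the triangle inequalities hold in each position. We use the maps coming from
$$SU(3)_{\rm long}\times SU(3)_{\rm short}\to F_4,\quad SU(3)^3\to E_6,\quad F_4\times SO(3)\to E_7^{\rm ad},\quad SU(3)^4\to E_8 .$$
Let $T_i$ be the standard representation of the $i$th copy of $SO(3)$, and put $\Theta_i=T_i^2-1$. The adjoint representations restrict as follows:
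\begin{align*}
\mathfrak f_4&=\Theta_1+\Theta_2+2T_1\op{Sym}^2T_2, & \mathfrak e_6&=\textstyle\sum\Theta_i+2T_1T_2T_3,\\
\mathfrak e_7&=\mathfrak f_4+(\Theta_2+2T_1T_2+1)T_3, & \mathfrak e_8&=\textstyle\sum\Theta_i+2\sum_{i<j<l}T_iT_jT_l .
\end{align*}
By Kac's classification of elements of finite order \cite[\S8.6]{Kac}, each class of Table \ref{classes} is determined in the adjoint group by its order and dimension. The one exception is the class $4$ in $E_7$, which is singled out by having its square in $2a$. Counting fixed vectors identifies the following words; in $E_8$ the digits may be permuted.
\begin{center}
\begin{tabular}{l|l}
$F_4$& $2a$: 06;\quad $2b$: 60, 66;\quad $3$: 44;\quad $4$: 63\\
$E_6$& $2$: 666;\quad $3$: 444\\
$E_7$& $2a$: 660;\quad $2b$: 666;\quad $3$: 440, 444;\quad $4$: 630, 336\\
$E_8$& $2a$: 6660;\quad $2b$: 6600, 6666;\quad $3a$: 4440;\quad $3b$: 4444;\\
& $4a$: 6333;\quad $4b$: 6330, 6633;\quad $6$: 6422
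\end{tabular}
\end{center}
The triangle inequalities now produce these triples.
\begin{itemize}
\item[$F_4$:] $(2a^3)$, $(2a,2b,4)$, $(2a,3,3)$, $(2a,4,4)$, $(2b,3,3)$, $(2b,3,4)$, $(2b,4,4)$.
\item[$E_6$:] $(2^3)$ with $z=1$, $(2,2,3)$, $(2,3,3)$.
\item[$E_7$:] $(2a,2a,4)$, $(2a,2b,4)$, $(2a,3,4)$, $(2b,3,3)$, $(2b,3,4)$. Each contains a class stable under the center, so it suffices to work in $E_7^{\rm ad}$.
\item[$E_8$:] $(2a,2a,C)$ for $C=2a,2b,3a,4b$; $(2a,2b,C)$ for $C=4a,4b,6$; $(2a,3a,C)$ for $C=3a,4b,6$; $(2a,3b,C)$ for $C=3b,6$; $(2a,C,C')$ for $C,C'\in\{4a,4b\}$; $(2b,3a,C)$ for $C=3a,4a,4b,6$; $(2b,3b,C)$ for $C=3b,4a,4b$; $(2b,4a,4a)$; $(3a,3a,C)$ for $C=3a,3b$.
\end{itemize}

Three further constructions complete the list.

\emph{In $F_4$.} Inside $SU(3)_{\rm short}$, the product $2a\cdot2a$ contains every $\op{diag}(1,e^{i\varphi},e^{-i\varphi})$. The element $\op{diag}(-1,i,i)$ has class $4$, and the nontrivial scalars have class $3$. Multiplying diagonal matrices gives $(2a^3,4)$ and $(2a^4,3)$. Combining the first with $(2a,2b,4)$ gives $(2a^4,2b)$. Since $2a\subset2a\cdot2a$, we may repeat $2a$ in any tuple containing it. This gives the other tuples of length at least four.

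\emph{In $E_7$.} Let $z_0$ generate the center. The inclusion $F_4\subset E_7$ sends the classes $2b,2a,3$ to $2a$, $z_0\cdot2a$, $3$, as one sees from traces on $\mathbf{56}=2\cdot\mathbf{26}+4$. This gives $(2a^3)$ and $(2a,3,3)$ for both values of $z$, and $(2a,2a,3)$ for $z=1$. The tuples $(2a^4)$ and $(2a^3,2b)$ follow from $2a\cup4\subset2a\cdot2a$.

\emph{In $E_8$.} The tuples $(2a^4)$ and $(2a^3,2b)$ follow by repeating $2a$. For $(2b,3a,5)$, map the icosahedral group to $SU(5)^2\to E_8$ by its irreducible five-dimensional representation and its permutation representation. Both are real, so
$$\mathfrak e_8=(24,1)+(1,24)+2(5,10)+2(10,5).$$
Elements of order $2,3,5$ have traces $-8,5,-2$. Their centralizers have dimensions $120,86,48$, as required.

Comparing with the dimensions in Table \ref{classes}, every tuple with $t\ge3$ and $\delta\ge2$ has now been constructed, apart from those listed in the theorem.

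\subsection{Exceptional groups: the excluded tuples}
Suppose $g_j\in C_j$ have product $z$.

\subsubsection*{Dihedral groups}
Two involutions whose product has odd order are conjugate. Applied in the adjoint group, this excludes the listed triples $(2a,2b,C)$ with $C$ of odd order.

In $F_4$ and $E_8$, every element of $2a\cdot2a$ is conjugate into $\exp\mathfrak a$, where $\mathfrak a$ is a Cartan subspace of the symmetric space FII or EIX. The roots vanishing on $\mathfrak a$ form a system of type $B_3$ or $D_4$ respectively \cite[Ch.~X]{Hel}. This system must occur in the centralizer, which excludes the listed triples $(2a,2a,C)$.

In $E_6$, the element $g_1g_2=zg_3$ is conjugate to its inverse. Squaring shows that $z=1$.

In $E_7$, the triples $(2a,2a,2b)$ and $(2a,2a,3)$ with $z\ne1$ would give $(g_1g_2)^2=z_0$ or $(g_1g_2)^3=z_0$. In the dihedral group, $z_0g_1$ is then conjugate to $g_1$ or $g_2$. But $z_0\cdot2a\ne2a$.

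\subsubsection*{Polyhedral groups}
A triple of orders $(2,3,3)$ is a representation of the tetrahedral group, in which $g_2$ is conjugate to $g_3^{-1}$. This excludes $(2a,3a,3b)$ and $(2b,3a,3b)$ in $E_8$. In $G_2$, the classes $2$ and $3$ have traces $-1$ and $-2$ on the seven-dimensional representation. The trivial character would then have multiplicity $(7-3-16)/12<0$.

For orders $(2,3,4)$, the octahedral group shows that $g_2$ is a product of two conjugates of $g_1$. It also shows that $g_3$ is a product of conjugates of $g_1$ and $g_3^2$. Squares of elements of $4a$ lie in $2a$. For orders $(2,3,5)$, the icosahedral group shows that $g_3$ is a product of two conjugates of $g_1$. So each of the other listed triples would give an already excluded triple $(2a,2a,C)$.

\subsubsection*{The three quadruples in $F_4$}
Here $\delta\ge4$. By Scott's inequality \cite{Sco}, the common centralizer of the $g_j$ has dimension at least $\delta$, so it contains a torus of rank two. The $g_j$ therefore lie in a Levi subgroup of semisimple rank two. Up to conjugacy, they lie in $\op{Spin}(9)$ or in $T\cdot SU(3)_{\rm short}$, where $T$ is a maximal torus of $SU(3)_{\rm long}$.

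In the first case, project to $SO(9)$. Elements of $2a$ become $1$ or minus a reflection. Elements of $2b$ have $\rk(g-1)=4$ and $\rk(g+1)=5$. Elements of $3$ have $\rk(g-1)=6$ and $\rk(g+1)=9$. A reflection changes each rank by at most one. So for $g$ in $2b$ or $3$, neither $g$ nor $-g$ is a product of at most three reflections. This excludes $(2a^3,2b)$ and $(2a^3,3)$. The inequality $9>5+2$ excludes $(2a^2,2b,3)$.

In the second case, an involution has class $2b$ exactly when its image in the abelianization is nontrivial. This excludes the two quadruples containing $2b$. For $(2a^3,3)$, all the $g_j$ lie in $SU(3)_{\rm short}$, and $g_4$ is a scalar of order three. Then $g_1g_2$ has the eigenvalue $1$, while $(g_3g_4)^{-1}$ does not. This completes the proof of Theorem \ref{alcove}. \qed

\subsection{Proof of Corollary \ref{count}}
By Proposition \ref{delta}, a vertex of $\A^s$ outside $P(s,K)$ has boundedly many noncentral coordinates. So there are $O(s^c|Z|^s)$ of these.

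Now let $\mu$ be a vertex on a regular facet $\mf(\xi)$. By Theorem \ref{main}, at most $r$ of its coordinates are not vertices of $\A$. At $\mu$, the bundle $\frg/\frp$ has degree zero, and $\chi\ge\chi(\mk)=0$. By \eqref{RR}, the fractional parts of its weights add up to at most $\dim G/P$. The roots outside $R_L$ generate the root lattice, so each noncentral vertex of $\A$ contributes at least $1/6$.

Hence $\mu$ has at most $c$ noncentral coordinates, for a constant $c$. Once their positions and the central coordinates are fixed, they come from a vertex of $P(c+1,K)$. This gives the bound. \qed

\section{Examples}

We take $s=3$ and use Bourbaki's labelling.

\subsection{A facet in type $G_2$}
The facet treated in \cite[\S16.2]{BKi} has $P=P_2$, $\vec u=(s_1s_2s_1s_2,\,s_1s_2,\,s_2)$ and $d=1$. The roots $u_j\omega_2$ are $-3\alpha_1-\alpha_2$, $\alpha_2$ and $3\alpha_1+\alpha_2$. So the ascents are $(1,0),(1,2),(2,2),(3,1)$, and there are $s+k=4$ of them.

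Take $S=\Asc(\xi)$. The wall equations give $\mu=(\tau\omega_2,\frac12\omega_2,\omega_1)$, and \eqref{face} becomes $-\tau+\frac12+1=1$. So $\tau=\frac12$. This is the ray $(\omega_2,\omega_2,2\omega_1,2)$. In \cite{BKi} it is found by inducing four rays from $SL_2$, three of which map to zero.

\subsection{A minimal face with $P\ne B$}
Let $K=\op{Sp}(2)$, with alcove $\frac12\ge a\ge b\ge0$, and let $G/P$ be the three-dimensional quadric. Exactly one line on it meets three general lines. Since $P$ is cominuscule, $\vec u=(s_2,s_2,s_2)$ and $d=1$ give a datum, with equation $\sum_j(a_j-b_j)=1$.

The ascents are the three nodes $(j,1)$, and no node is neutral. By Theorem \ref{simplex}(1) there is no proper refinement, so this facet is a simplex. With $e=\op{diag}(-1,1)$, its six vertices are the permutations of $(\pm1,e,e)$. It cuts off the vertex $(e,e,e)$ of $\A^3$, for which $h=1$.

\end{document}
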